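\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\mcal}{\mathcal}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\uhr}{{\upharpoonright}}

\title{Coding an ultrafilter by finitely many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZF$ that a Boolean algebra has an ultrafilter as soon as the corresponding Boolean power of some odd cycle has finite chromatic number.

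It follows that the Boolean prime ideal theorem is equivalent to the assertion that a graph whose finite subgraphs are $3$-colorable can be colored with finitely many colors. L\"auchli proved this in 1971 with three colors in the conclusion. We also determine all pairs of finite graphs for which the analogous assertion about homomorphisms is equivalent to the prime ideal theorem.

The proof allows certain infinite graphs of colors. This answers a question of Liu on products of partitions: for every $r\geq2$, his cross constraint between $3$-colorings and $r$-tuples of $2$-colorings can be maintained if and only if there is a nonprincipal ultrafilter on $\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Many colorings are built from an ultrafilter. When does such a coloring encode an ultrafilter in return? We read this question in $\ZF$, where it asks whether the existence of the coloring implies the existence of the ultrafilter.

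Here is the basic example. Call $X^0,X^1\in k^\omega$ \emph{almost disjoint} if they agree at only finitely many places. This relation makes $3^\omega$ a graph. A nonprincipal ultrafilter $\mcal U$ colors the graph properly, by giving $X$ the color $j$ with $X^{-1}(j)\in\mcal U$. By Greenwell and Lov\'asz \cite{GL}, every proper $3$-coloring has this form up to a permutation of the colors. A proper coloring with a hundred colors is much less rigid. It may consult different ultrafilters on different parts of the graph, and there is no evident way to read one off. We show that it nevertheless encodes an ultrafilter.

\medskip
\noindent\textbf{Coding power of the cross constraint.}
Liu \cite{Liu} proved that the pigeonhole principle for three colors is not strongly omnisciently computably reducible to any finite product of pigeonhole principles for two colors. His proof turns on the following notion. A set $Q\subseteq 3^\omega\times(2^\omega)^r$ \emph{maintains the cross constraint} if
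\begin{itemize}
\item for every $X\in3^\omega$ there is a $Y$ with $(X,Y)\in Q$;
\item whenever $(X^0,Y^0),(X^1,Y^1)\in Q$ and $X^0,X^1$ are almost disjoint, there is an $s<r$ such that $Y^0_s,Y^1_s$ are almost disjoint.
\end{itemize}
Let $\ECC(r)$ assert that such a set exists. The assertion $\ECC(1)$ is false. Liu showed that $Q$ is never $\Sigma^1_1$, while Sch\"urz observed that a nonprincipal ultrafilter yields $\ECC(2)$. This led to the following question \cite[Section 3]{Liu}.

\begin{question}[Liu]\label{q:liu}
Over $\ZF$, is $\ECC(r)$ strictly weaker than the existence of a nonprincipal ultrafilter on $\omega$? Does its strength depend on $r\geq2$?
\end{question}

Both answers are negative.

\begin{theorem}[$\ZF$]\label{th:ecc}
For every $r\geq2$, $\ECC(r)$ holds if and only if there is a nonprincipal ultrafilter on $\omega$.
\end{theorem}

\medskip
\noindent\textbf{Compactness with extra colors.}
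The Boolean prime ideal theorem $\BPI$ says that every Boolean algebra has an ultrafilter. It implies the theorem of de Bruijn and Erd\H os \cite{dBE} that a graph is $k$-colorable if its finite subgraphs are. L\"auchli \cite{Lau} proved that the case $k=3$ implies $\BPI$. We show that no strength is lost when the conclusion is allowed any finite number of colors.

For finite graphs $G,H$ with a homomorphism $G\to H$, let $\mathsf K(G,H)$ assert that a graph maps homomorphically to $H$ whenever all its finite subgraphs map homomorphically to $G$.

\begin{theorem}[$\ZF$]\label{th:bpi}
Let $G$ be a finite nonbipartite graph, for instance $K_3$. Then $\BPI$ is equivalent to the following assertion: every graph whose finite subgraphs map homomorphically to $G$ has finite chromatic number. In particular, $\mathsf K(G,H)$ is equivalent to $\BPI$ for every finite graph $H$ with $G\to H$.
\end{theorem}

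If $G$ is bipartite, then $\mathsf K(G,H)$ follows from choice for families of pairs, since each component of a graph without odd cycles has exactly two $2$-colorings. That principle is strictly weaker than $\BPI$ (see \cite{Levy,Jech}). So Theorem \ref{th:bpi} determines exactly which $\mathsf K(G,H)$ are equivalent to $\BPI$. The dividing line is the one that Brakensiek and Guruswami \cite{BG} conjectured for NP-hardness of the corresponding finite problems.

\medskip
\noindent\textbf{Boolean powers.}
Both theorems reduce to one statement. For a Boolean algebra $\B$ and a graph $G$, the \emph{Boolean power} $G[\B]$ is the graph of step functions on $\B$ with values in $G$. Two step functions are adjacent if their values are adjacent everywhere. For $\B=\mcal P(\omega)/\mathrm{Fin}$ and $G=K_3$, this is the graph of our first example, taken modulo finite changes.

The cross constraint uses an infinite graph of colors, and it offers a set of colors to each vertex. Without choice we cannot simply discard these two features, so we allow for both.

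\begin{definition}
Let $H$ be a graph.
\begin{enumerate}
\item An \emph{$H$-coloring} of a graph assigns to each vertex $x$ a nonempty set $Q(x)$ of vertices of $H$, so that for adjacent $x,y$ every member of $Q(x)$ is adjacent to every member of $Q(y)$.
\item For a set $A$ of vertices of $H$, let $A^\perp$ be the set of vertices adjacent to every member of $A$. Call $A$ \emph{closed} if $A=A^{\perp\perp}$. We say $H$ has \emph{finite height} if there is an $h\in\omega$ such that every $\subseteq$-chain of closed sets has at most $h$ members.
\end{enumerate}
\end{definition}

\begin{theorem}[$\ZF$]\label{th:main}
Let $\B$ be a Boolean algebra and let $G$ be a finite nonbipartite graph. The following are equivalent.
\begin{enumerate}
\item $\B$ has an ultrafilter.
\item There is a homomorphism $G[\B]\to G$.
\item $G[\B]$ has finite chromatic number.
\item $G[\B]$ has an $H$-coloring for some graph $H$ of finite height.
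\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Related literature.}
The computability theoretic side of the cross constraint was developed further by Cervelle, Gaudelier and Levy Patey \cite{CGP}. The work closest to ours compares choice principles with constraint satisfaction.
\begin{itemize}
\item Cowen \cite{Cowen} noted a parallel between NP-completeness and equivalence to $\BPI$. K\'atay, T\'oth and Vidny\'anszky \cite{KTV} established it for compactness principles with the same finite structure in the hypothesis and in the conclusion.

\item With three colors in the hypothesis, the best earlier result known to us is Bodor's theorem \cite{Bodor} that $\mathsf K(K_3,K_5)$ implies $\BPI$. It matches the hardness theorem of Barto, Bul\'in, Krokhin and Opr\v sal \cite{BBKO}, whose criterion fails at six colors.

\item Viewing powers of odd cycles as tori is part of the topological method of Krokhin, Opr\v sal, Wrochna and \v Zivn\'y \cite{KOWZ}. Closed sets of vertices come from Lov\'asz \cite{Lov}. Our Lemma \ref{lem:junta} is a vector valued form of Austin's theorem \cite{Austin}, which is a continuous version of Friedgut's junta theorem \cite{Fri}.

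\item NP-hardness of coloring $3$-colorable graphs with any constant number of colors was announced in \cite{OAI}. We owe three ideas to our recollection of that work: turning a coloring into Lipschitz functions of circle valued labels, applying a junta theorem to sums of independent noises with varying amplitudes, and using Ramsey's theorem to attach the influential coordinates to individual noises.
\end{itemize}
The preprints \cite{Bodor,OAI} are cited from memory, and no proof below depends on them.

A hardness proof eventually appeals to a finite instance that is far from satisfiable. In our setting every finite part of the problem is satisfiable. What replaces that appeal is Lemma \ref{lem:free}, which uses only the absence of an ultrafilter. Its proof grows a tree from the leaves toward the root, in the manner of the tree Morley sequences of Kaplan and Ramsey \cite{KR}.

\medskip
\noindent\textbf{Organization.}
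Section \ref{sec:app} derives Theorems \ref{th:ecc} and \ref{th:bpi} from Theorem \ref{th:main}, which is proved in Section \ref{sec:main}. Section \ref{sec:def} concerns the definability of the ultrafilter. Section \ref{sec:inf} shows that Theorem \ref{th:main} does not extend to countably many colors.

\medskip
\noindent\textbf{Notations.}
We work in $\ZF$, where finitely many choices are always allowed. Graphs are undirected and have no loops. Boolean algebras satisfy $0\neq1$.

A \emph{partition} of $\B$ is a finite set of pairwise disjoint nonzero elements, called \emph{cells}, whose join is $1$. A partition $P$ \emph{refines} $R$ if every cell of $P$ lies below a cell of $R$. Any finitely many partitions have a common refinement. An element of $\B$ is \emph{$P$-measurable} if it is a join of cells of $P$.

A \emph{step function} with values in a set $V$ is a map from a partition to $V$. Two such maps are identified if they induce the same map on a common refinement, and $V[\B]$ denotes the set of step functions. A step function is \emph{$P$-measurable} if it is given by a map on $P$. Operations and relations on step functions are evaluated cell by cell on a sufficiently fine partition. This defines adjacency in $G[\B]$, and also what it means for two step functions to \emph{agree on} an element $b\in\B$.

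Let $\T=\R/\mathbb Z$. Then $\T[\B]$ is an abelian group. We write $\|x-y\|$ for the largest distance in $\T$ between the values of $x$ and $y$ on a cell, and $\half$ for the constant step function with that value. The symbol $\E$ denotes an average. Outside the proof of Lemma \ref{lem:junta}, it is always a Riemann integral over a finite dimensional unit cube.

\section{Strength of the cross constraint and of compactness}\label{sec:app}

In this section we assume Theorem \ref{th:main}. Let $H_r$ be the graph on $(2^\omega)^r$ in which $Y,Y'$ are adjacent if $Y_s,Y'_s$ are almost disjoint for some $s<r$. To apply the theorem to the cross constraint, we need one fact about this graph.

\begin{lemma}\label{lem:height}
The graph $H_r$ has finite height.
\end{lemma}
\begin{proof}
Let $A_0\subsetneq\dots\subsetneq A_n$ be closed sets. For $1\leq i\leq n$ choose $Y^i\in A_i\setminus A_{i-1}$. Since $Y^i\notin A_{i-1}^{\perp\perp}$, there is a $Z^i\in A_{i-1}^\perp$ that is not adjacent to $Y^i$. If $i<j$, then $Y^i\in A_{j-1}$ is adjacent to $Z^j$. Color the pair $\{i,j\}$ by the least $s$ such that $Y^i_s,Z^j_s$ are almost disjoint.

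Suppose $i<j<k$ is a monochromatic triangle of color $s$. Two members of $2^\omega$ that are almost disjoint from the same member of $2^\omega$ differ only finitely. So $Y^i_s$ and $Y^j_s$ differ finitely, as both are almost disjoint from $Z^k_s$. Since $Y^i_s$ is almost disjoint from $Z^j_s$, so is $Y^j_s$. This contradicts the choice of $Z^j$. Hence there is no monochromatic triangle, and Ramsey's theorem bounds $n$ in terms of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ecc}]
Suppose $Q$ maintains the cross constraint, and let $\B=\mcal P(\omega)/\mathrm{Fin}$. Every $x\in K_3[\B]$ is represented by some $X\in3^\omega$, and representatives of adjacent vertices are almost disjoint. Therefore
\[
Q(x)=\{Y:(X,Y)\in Q\text{ for some representative }X\text{ of }x\}
\]
is an $H_r$-coloring of $K_3[\B]$. By Lemma \ref{lem:height} and Theorem \ref{th:main}, $\B$ has an ultrafilter. Its preimage in $\mcal P(\omega)$ is a nonprincipal ultrafilter.

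The converse is Sch\"urz's observation. As $r\geq2$, there are three distinct $r$-tuples $Y^0,Y^1,Y^2$ of constant $2$-colorings. Given a nonprincipal ultrafilter $\mcal U$, pair $X$ with $Y^j$ when $X^{-1}(j)\in\mcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bpi}]
The principle $\BPI$ implies the compactness theorem for propositional logic \cite{Jech}, hence $\mathsf K(G,G)$, hence $\mathsf K(G,H)$. Each of the last two implies the assertion in the theorem.

Conversely, assume that assertion and let $\B$ be a Boolean algebra. Any finitely many vertices of $G[\B]$ are $P$-measurable for a single partition $P$. Evaluation at a cell of $P$ maps the subgraph they span homomorphically to $G$. So $G[\B]$ has finite chromatic number, and $\B$ has an ultrafilter by Theorem \ref{th:main}.
\end{proof}

\section{Ultrafilters from colorings of a Boolean power}\label{sec:main}

We now prove Theorem \ref{th:main}. An ultrafilter contains exactly one cell of each partition, and evaluation at that cell is a homomorphism $G[\B]\to G$. Thus (1) implies (2). The implications from (2) to (3) and from (3) to (4) are immediate. So fix an $H$-coloring $Q$ of $G[\B]$, where chains of closed sets of $H$ have at most $h$ members. We must find an ultrafilter.

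The argument has four parts.
\begin{itemize}
\item We replace $Q$ by a Lipschitz map $w$ on $\T[\B]$ that tells $x$ from $x+\half$.
\item We add random noise to the argument of $w$. Its value then depends essentially on a short list of cells.
\item If there is no ultrafilter, we find several noises and give each a region of $\B$, so that the list of any group of noises stays inside the regions of that group.
\item The value on a region can then be changed freely while its noise is switched off. This produces a map forbidden by the Borsuk--Ulam theorem.
\end{itemize}
We state the first three parts as lemmas and carry out the fourth. The lemmas are proved in the subsections that follow.

\begin{lemma}\label{lem:lip}
There are an integer $L\geq1$, a set $W$ and functions $w_A:\T[\B]\to[0,1]$, for $A\in W$, such that:
\begin{enumerate}
\item each $w_A$ is $L$-Lipschitz;
\item for each $x$, at most $h$ of the numbers $w_A(x)$ are nonzero;
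\item for each $x$, there is an $A$ with $w_A(x)=1$ and $w_A(x+\half)=0$;
\item for each partition $P$, all but finitely many $w_A$ vanish at every $P$-measurable $x$.
\end{enumerate}
\end{lemma}

Fix such functions and write $w(x)=(w_A(x))_{A\in W}$. Let $(P_i)_{i\in I}$ be a finite nonempty sequence of partitions. A \emph{noise} for it is a point $\phi=(\phi_i)_{i\in I}$ of the cube $\prod_{i\in I}[0,1]^{P_i}$. We regard $\phi_i$ as a real valued step function. For $t\in[0,1]^I$ put
\[
t\cdot\phi=\sum_{i\in I}t_i\phi_i\bmod 1\ \in\T[\B].
\]

\begin{definition}\label{def:carry}
An element $b\in\B$ \emph{$\eps$-carries} $(P_i)_{i\in I}$ if
\begin{equation}\label{eq:carry}
\E_\phi\,\|w(t\cdot\phi+y)-w(t\cdot\phi+y')\|_\infty\leq\eps
\end{equation}
for every $t\in[0,1]^I$ with $\max_it_i=1$ and all $y,y'\in\T[\B]$ that agree on $b$ and are $P_i$-measurable for every $i\in I$.
\end{definition}

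\begin{lemma}\label{lem:list}
For every $s\geq1$ and $\eps>0$ there is a $d$ with the following property. Every sequence $(P_i)_{i\in I}$ of partitions with $1\leq|I|\leq s$ is $\eps$-carried by the join of at most $d$ cells from $\bigcup_{i\in I}P_i$.
\end{lemma}

The third lemma does not mention the coloring.

\begin{lemma}\label{lem:free}
Suppose $\B$ has no ultrafilter, and let $s,d\geq1$. Suppose that to each nonempty sequence of at most $s$ partitions is assigned a nonempty collection of \emph{lists}, each list being a set of at most $d$ cells taken from those partitions. Then there are partitions $P_0,\dots,P_{s-1}$ and pairwise disjoint $Z_0,\dots,Z_{s-1}\in\B$ with join $1$ such that:
\begin{enumerate}
\item $Z_j$ is $P_i$-measurable for all $i,j<s$;
\item for every nonempty $I\subseteq s$, the sequence $(P_i)_{i\in I}$ has a list whose cells all lie below $\bigvee_{j\in I}Z_j$.
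\end{enumerate}
\end{lemma}

We also use the Borsuk--Ulam theorem \cite{Mat}: a continuous map $g:S^n\to\R^n$ with $g(-u)=-g(u)$ has a zero. This is a $\Pi^1_2$ statement, so it holds in $\ZF$ by Shoenfield absoluteness.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose $\B$ has no ultrafilter. Put $s=2h+1$ and
\[
\Sigma=\{u\in\R^s:\|u\|_\infty=1\}.
\]
Radial projection identifies $\Sigma$ with $S^{2h}$ and commutes with $u\mapsto-u$. Fix a finite set $\mcal N\subseteq\Sigma$ such that every point of $\Sigma$ is within $1/(4L(2s+1))$ of $\mcal N$ in the sup norm. Let $\eps=1/(4|\mcal N|)$, and let $d$ be given by Lemma \ref{lem:list}. By a list for a sequence of partitions we mean a set of at most $d$ of their cells whose join $\eps$-carries the sequence. Let $P_i,Z_j$ be given by Lemma \ref{lem:free}. An element above one that $\eps$-carries a sequence also $\eps$-carries it. So
\begin{equation}\label{eq:regions}
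\bigvee_{j\in I}Z_j\ \text{ $\eps$-carries }(P_i)_{i\in I}\quad\text{for every nonempty }I\subseteq s.
\end{equation}

For $u\in\Sigma$ define $t(u)\in[0,1]^s$ by
\[
t_j(u)=\max(0,2|u_j|-1).
\]
Let $y(u)\in\T[\B]$ take the value $\max(-\frac14,\min(\frac14,\frac{u_j}{2}))$ on $Z_j$. For a noise $\phi$ for $(P_i)_{i<s}$ put
\[
x_\phi(u)=t(u)\cdot\phi+y(u),\qquad
\Delta_\phi(u)=\|w(x_\phi(-u))-w(x_\phi(u)+\half)\|_\infty .
\]
The map $x_\phi$ is $(2s+1)$-Lipschitz, so $\Delta_\phi$ is $2L(2s+1)$-Lipschitz.

\begin{claim}\label{cl:noise}
There is a $\phi$ such that $\Delta_\phi(u)\leq\frac34$ for all $u\in\Sigma$.
\end{claim}
\begin{proof}
Fix $u\in\Sigma$ and let $I=\{j:t_j(u)>0\}$. We have $t(-u)=t(u)$ and $\max_jt_j(u)=1$. If $j\in I$, then $|u_j|>\half$, so the values of $y(u)$ and $y(-u)$ on $Z_j$ are $\frac14$ and $-\frac14$ in some order. Hence $y(-u)$ and $y(u)+\half$ agree on $\bigvee_{j\in I}Z_j$. Both are $P_i$-measurable for every $i$. By \eqref{eq:regions}, $\E_\phi\Delta_\phi(u)\leq\eps$.

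Summing over $u\in\mcal N$, we find a $\phi$ with $\Delta_\phi(u)\leq\frac14$ for all $u\in\mcal N$. Passing from a point of $\Sigma$ to a nearest point of $\mcal N$ changes $\Delta_\phi$ by at most $\half$.
\end{proof}

Fix this $\phi$ and put
\[
g(u)=w(x_\phi(u))-w(x_\phi(-u)).
\]
All the $x_\phi(u)$ are measurable for a common refinement of the $P_i$. By Lemma \ref{lem:lip}(4) we may therefore regard $g$ as a map into some $\R^m$. It is continuous and $g(-u)=-g(u)$. By Lemma \ref{lem:lip}(3) and Claim \ref{cl:noise}, $\|g(u)\|_\infty\geq\frac14$. By Lemma \ref{lem:lip}(2), $g(u)$ has at most $2h$ nonzero coordinates.

The linear map $\R^m\to\R^{2h}$ given by $v\mapsto(\sum_{i=1}^m i^kv_i)_{k<2h}$ vanishes at no nonzero vector with at most $2h$ nonzero coordinates, because Vandermonde determinants are nonzero. Composing it with $g$ gives a continuous odd map $S^{2h}\to\R^{2h}$ without a zero. This contradicts the Borsuk--Ulam theorem.
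\end{proof}

\subsection{From a coloring to a Lipschitz map}

The idea is to record the closed set generated by the colors that occur within distance $\rho$ of $x$, and to measure how long it stays constant as $\rho$ grows.

\begin{proof}[Proof of Lemma \ref{lem:lip}]
The graph $G$ contains a cycle of odd length $n=2m+1$. Since $m$ is prime to $n$, we can name the vertices of the cycle by $\mathbb Z/n\mathbb Z$ so that $i$ is adjacent to $i+m$ and to $i-m=i+m+1$. Define $\kappa:\T\to G$ by $\kappa(a)=\lfloor na\rfloor$, and put $\delta=1/(4n)$. If $a'-a$ is within $2\delta$ of $\half$, then it lies in $[\frac mn,\frac{m+1}n]$ modulo $1$. So $\kappa(a')-\kappa(a)\in\{m,m+1\}$. Therefore, for $y,y'\in\T[\B]$,
\begin{equation}\label{eq:adj}
\|y'-y-\half\|\leq2\delta\ \text{ implies that $\kappa\circ y$ and $\kappa\circ y'$ are adjacent in }G[\B].
\end{equation}

Let $W$ be the set of closed sets of $H$. The operation $\perp$ reverses inclusion and satisfies $U\subseteq U^{\perp\perp}$ and $U^{\perp\perp\perp}=U^\perp$. For $x\in\T[\B]$ and $0\leq\rho\leq\delta$ put
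\[
U_\rho(x)=\bigcup_{\|y-x\|\leq\rho}Q(\kappa\circ y),\qquad A_\rho(x)=U_\rho(x)^{\perp\perp}.
\]
The sets $A_\rho(x)$ are closed, nonempty and increasing in $\rho$. For $A\in W$ let $\ell_A(x)$ be the length of the interval $\{\rho\in[0,\delta]:A_\rho(x)=A\}$, taken to be $0$ if the interval is empty. We note three properties.

First, at most $h$ of the numbers $\ell_A(x)$ are nonzero, and they sum to $\delta$.

Second, $\ell_A$ is $2$-Lipschitz. Let $\eta=\|x-y\|$ and suppose $A_\rho(x)=A$ for $\alpha<\rho<\beta$. For $\alpha+\eta<\rho<\beta-\eta$ we have
\[
A=A_{\rho-\eta}(x)\subseteq A_\rho(y)\subseteq A_{\rho+\eta}(x)=A.
\]
So $\ell_A(y)\geq\ell_A(x)-2\eta$, and the same holds with $x,y$ exchanged.

Third, $\ell_A(x)$ and $\ell_A(x+\half)$ are not both positive. By \eqref{eq:adj}, $U_\rho(x)\subseteq U_{\rho'}(x+\half)^\perp$ for all $\rho,\rho'\leq\delta$. It follows that $A_\rho(x)\subseteq A_{\rho'}(x+\half)^\perp$. If $A_\rho(x)$ and $A_{\rho'}(x+\half)$ were equal, then any of their members would be adjacent to itself.

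Now let
\[
w_A(x)=\min\Big(1,\max\Big(0,\frac{2h}{\delta}\ell_A(x)-1\Big)\Big),\qquad L=\frac{4h}{\delta}.
\]
Items (1) and (2) are immediate. For (3), take an $A$ with $\ell_A(x)\geq\delta/h$. For (4), fix a finite set of $P$-measurable step functions such that every $P$-measurable $x$ is within $\delta/(4h)$ of one of them. If $w_A(x)>0$, then $\ell_A(x)>\delta/(2h)$, so $\ell_A$ is positive at a point of this finite set. This leaves finitely many $A$.
\end{proof}

\subsection{Short lists of cells}

For a function $f$ on a cube $[0,1]^V$ and $J\subseteq V$, let $\E_Jf$ be the function obtained by averaging over the variables outside $J$. The next lemma is proved by the usual hypercontractive argument for junta theorems \cite{Fri,Austin}. We include the proof because the bound must not depend on the number $m$ of components.

\begin{lemma}\label{lem:junta}
For all integers $h,L'\geq1$ and every rational $\eps>0$ there is a $d$ with the following property. Let $V$ be finite and let $f:[0,1]^V\to[0,1]^m$. Suppose that each component of $f$ is $L'$-Lipschitz for the sup norm, and that at each point at most $h$ components are nonzero. Then $\E\|f-\E_Jf\|_\infty\leq\eps$ for some $J\subseteq V$ with $|J|\leq d$.
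\end{lemma}
\begin{proof}
For given $h,L',\eps,d$, the property is a $\Pi^1_1$ sentence, since $f$ is coded by its values at rational points. By Shoenfield absoluteness we may use choice, and hence ordinary measure theory, in the proof.

Put $K=hL'$. Compose each variable with the standard normal distribution function, which is $1$-Lipschitz. Then $f$ becomes a function on $\R^V$ with the standard Gaussian measure, and it satisfies the same hypotheses. Let $|\cdot|$ be the Euclidean norm on $\R^m$, let $\|\cdot\|_p$ be the Gaussian $L^p$ norm, and put $g_v=|\partial_vf|$ for $v\in V$.

The function $f$ is differentiable almost everywhere. At a point of differentiability, the gradient of each component has $\ell^1$ norm at most $L'$. A component that vanishes there has a minimum there, so its gradient is zero. Hence
\begin{equation}\label{eq:influence}
\sum_{v\in V}g_v\leq K\quad\text{almost everywhere.}
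\end{equation}

Let $(O_\tau)_{\tau>0}$ be the Ornstein--Uhlenbeck semigroup. We use the following standard facts (see \cite[Chapter 11]{OD}). The operator $O_\tau$ is an averaging operator, it multiplies the Hermite component of degree $k$ by $e^{-k\tau}$, and $\partial_vO_\tau=e^{-\tau}O_\tau\partial_v$. The Poincar\'e inequality gives $\|F-\E_JF\|_2^2\leq\sum_{v\notin J}\|\partial_vF\|_2^2$. Nelson's hypercontractive inequality gives $\|O_\tau g\|_2\leq\|g\|_p$ for real valued $g$, where $p=1+e^{-2\tau}$.

Let $f_k$ be the Hermite component of $f$ of degree $k$. Since $(1-e^{-k\tau})^2\leq k\tau$,
\[
\|f-O_\tau f\|_2^2\leq\tau\sum_kk\|f_k\|_2^2=\tau\sum_v\E g_v^2\leq\tau K^2.
\]
Fix $\tau=(\eps/2K)^2$. For $\theta>0$ let $J=\{v:\E g_v>\theta\}$, so that $|J|\leq K/\theta$ by \eqref{eq:influence}. We have $|\partial_vO_\tau f|\leq O_\tau g_v$ and $g_v\leq K$. Therefore
\[
\|O_\tau f-\E_JO_\tau f\|_2^2\leq\sum_{v\notin J}\|g_v\|_p^2
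\leq\sum_{v\notin J}(K^{p-1}\E g_v)^{2/p}\leq K^{3-2/p}\,\theta^{2/p-1}.
\]
As $p<2$, we can choose $\theta$, depending only on $K$ and $\eps$, so that the last term is at most $(\eps/2)^2$. Since $\E_J$ is an orthogonal projection,
\[
\E\|f-\E_Jf\|_\infty\leq\|f-\E_Jf\|_2\leq\|f-\E_JO_\tau f\|_2\leq\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
We may assume that $\eps$ is rational. Fix an integer $q\geq4sL/\eps$. Rounding the coordinates of $t$ down to multiples of $1/q$ preserves $\max_it_i=1$. It changes the left side of \eqref{eq:carry} by at most $2Ls/q\leq\eps/2$. So it suffices to obtain the bound $\eps/2$ for the at most $(q+1)^s$ rounded vectors $t$.

For each of them let $f_t(\phi)=w(t\cdot\phi)$. Its variables are the numbers $\phi_i(a)$ with $i\in I$ and $a\in P_i$. By Lemma \ref{lem:lip}, only finitely many components of $f_t$ are not identically zero, each is $sL$-Lipschitz, and at most $h$ are nonzero at any point. Lemma \ref{lem:junta} gives a set $J_t$ of at most $d_0$ variables such that $f'_t=\E_{J_t}f_t$ satisfies $\E\|f_t-f'_t\|_\infty\leq\eps/4$. Here $d_0$ depends only on $h,s,L,\eps$. Let $b$ be the join of the cells that index the variables in the sets $J_t$. There are at most $d=d_0(q+1)^s$ such cells.

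Now fix a rounded $t$, an $i$ with $t_i=1$, and $y,y'$ as in Definition \ref{def:carry}. Let $S_y\phi$ be obtained from $\phi$ by replacing $\phi_i(a)$ with the fractional part of $\phi_i(a)+y(a)$, for every $a\in P_i$. The map $S_y$ is a piecewise translation that preserves volume. Since $t_i=1$, we have $t\cdot S_y\phi=t\cdot\phi+y$. The same holds for $y'$.

As $y,y'$ agree on $b$, the points $S_y\phi$ and $S_{y'}\phi$ agree on the variables in $J_t$. So $f'_t(S_y\phi)=f'_t(S_{y'}\phi)$, and the left side of \eqref{eq:carry} equals
\[
\E_\phi\|f_t(S_y\phi)-f_t(S_{y'}\phi)\|_\infty\leq2\,\E\|f_t-f'_t\|_\infty\leq\eps/2.\qedhere
\]
\end{proof}

\subsection{Two combinatorial lemmas}

The first lemma is the only place where an ultrafilter is produced. Call a set $\mcal G\subseteq\B$ \emph{$D$-local} if it is upward closed, contains $1$, and has the following property: for every partition $R$ and every $R$-measurable $b\in\mcal G$, some join of at most $D$ cells of $R$ below $b$ belongs to $\mcal G$.

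\begin{lemma}\label{lem:local}
Let $\mcal G$ be $D$-local and let $M\geq2$. Then either there are $c_0,\dots,c_{M-1}\in\mcal G$ with $c_i\wedge c_j=0$ for all $i\neq j$, or $\B$ has an ultrafilter.
\end{lemma}
\begin{proof}
Suppose there are no such $c_i$. In particular $0\notin\mcal G$. For a partition $R$, let $\mcal G_R$ be the family of sets $S\subseteq R$ with $|S|\leq D$ and $\bigvee S\in\mcal G$. Say that $T\subseteq R$ \emph{blocks} if it intersects every member of $\mcal G_R$. By locality and upward closure,
\[
T\text{ blocks}\iff\neg\bigvee T\notin\mcal G.
\]
So the empty set does not block. Moreover, if $R'$ refines $R$ and $T'\subseteq R'$ blocks, then so does its \emph{projection}, the set of cells of $R$ that lie above a member of $T'$.

Let $k(R)$ be the least size of a blocking subset of $R$. The union of a maximal pairwise disjoint subfamily of $\mcal G_R$ blocks, so $1\leq k(R)\leq DM$. Taking projections shows that $k(R)$ does not decrease under refinement. Let $R_0$ maximize $k(R)$, with value $k$. From now on $R$ ranges over refinements of $R_0$, so that $k(R)=k$.

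Each $R$ has at most $D^k$ blocking subsets of size $k$. Indeed, a set $T\subseteq R$ with $|T|<k$ is disjoint from some $S\in\mcal G_R$, and every blocking superset of $T$ contains a member of $S$. By downward induction on $|T|$, a set $T$ with $|T|\leq k$ lies in at most $D^{k-|T|}$ blocking sets of size $k$.

Let $e_R$ be the join of all cells that occur in blocking subsets of $R$ of size $k$. It is a nonzero join of at most $kD^k$ cells of $R$. If $R'$ refines $R$, then $e_{R'}\leq e_R$, because a blocking set of size $k$ projects to a blocking set of size $k$. Put
\[
\mcal V=\{b\in\B:b\wedge e_R\neq0\text{ for every }R\}.
\]
This set is upward closed, contains $1$ and omits $0$. If $b\vee b'\in\mcal V$, then $b\in\mcal V$ or $b'\in\mcal V$, as one sees by taking a common refinement of two counterexamples. A finite pairwise disjoint subset of $\mcal V$ has at most $kD^k$ members, since we can take an $R$ for which they are all measurable.

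Take such a subset of largest size and a member $c$ of it. Then $c$ is not the join of two disjoint members of $\mcal V$. So
\[
\mcal U=\{b:b\wedge c\in\mcal V\}
\]
contains exactly one of $b,\neg b$ for each $b$. It is upward closed, and its complement is closed under joins. Hence $\mcal U$ is an ultrafilter.
\end{proof}

The second lemma is a canonization argument in the style of Erd\H os and Rado \cite{ER}. For nonempty finite sets of integers, write $I<J$ if $\max I<\min J$.

\begin{lemma}\label{lem:owner}
For all $s,d\geq1$ there is an $N$ with the following property. Let $R$ be a finite set. For each $I\subseteq N$ with $1\leq|I|\leq s$, let $A(I)\subseteq R$ have at most $d$ elements, and suppose $A(I)\cap A(J)=\emptyset$ whenever $I<J$. Then there are a set $B\subseteq N$ of size $s$ and a map $o:R\to B$ such that $o(z)\in I$ whenever $\emptyset\neq I\subseteq B$ and $z\in A(I)$.
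\end{lemma}
\begin{proof}
Order $R$ linearly, and for $p<d$ let $a_p(I)$ be the $p$th element of $A(I)$, when it exists. By Ramsey's theorem, if $N$ is large enough in terms of $s$ and $d$, there is a set of $4s$ indices on which the truth of
\[
\text{``$a_p(I)$ and $a_q(J)$ are defined and equal''}
\]
depends only on $p$, $q$ and the isomorphism type of $(I\cup J,<,I,J)$. Rename these indices $0,\dots,4s-1$ in order, and let $B=\{0,2,\dots,2s-2\}$.

Let $z=a_p(I)$ with $I\subseteq B$. We claim that some $i\in I$ belongs to every $J\subseteq B$ with $z\in A(J)$. Suppose not, and fix $i\in I$. Then $z=a_q(J)$ for some $q$ and some $J\subseteq B\setminus\{i\}$. Let $I'$ be obtained from $I$ by replacing $i$ with $i+1$. The pairs $(I,J)$ and $(I',J)$ have the same type, so $a_p(I')=z=a_p(I)$.

This holds for every $i\in I$. By homogeneity, the value of $a_p$ on any set of size $|I|$ is unchanged when one element is increased while staying below the next element, if there is one. Add $2s$ to the elements of $I$ one at a time, beginning with the largest. We reach a set $I^*>I$ with $a_p(I^*)=z$, contrary to the hypothesis.

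Let $o(z)$ be the least $i$ given by the claim. On the remaining elements of $R$ let $o$ take the value $\min B$.
\end{proof}

\subsection{Separating the lists}

To use Lemma \ref{lem:owner} we need a long sequence of partitions in which earlier lists avoid later lists. The difficulty is that a list depends on several partitions at once, so each new partition creates lists that we do not control. We therefore prepare many disjoint continuations in advance, and choose among them after those lists are known.

\begin{proof}[Proof of Lemma \ref{lem:free}]
Let $N$ be given by Lemma \ref{lem:owner} and put $M=d2^N+1$. We write $M^{<n}$ for the tree of strings over $M$ of length less than $n$. A \emph{chain} is a nonempty set of at most $s$ pairwise comparable strings, ordered by length.

For $n\geq1$, an \emph{$n$-tree} consists of a partition $P_\sigma$ for each $\sigma\in M^{<n}$, an element $b_\sigma\in\B$ for each nonempty $\sigma\in M^{<n}$, and a list $\Lambda(C)$ for $(P_\sigma)_{\sigma\in C}$ for each chain $C\subseteq M^{<n}$. We require:
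\begin{itemize}
\item[(a)] $b_{\sigma i}\wedge b_{\sigma j}=0$ for $i\neq j$;
\item[(b)] if $\sigma$ is nonempty and every member of $C$ extends or equals $\sigma$, then every cell in $\Lambda(C)$ lies below $b_\sigma$;
\item[(c)] if $\sigma$ is nonempty and $\tau$ is comparable with $\sigma$, then $b_\sigma$ is $P_\tau$-measurable.
\end{itemize}
The tree is \emph{over} a partition $R$ if every $P_\sigma$ refines $R$. Its \emph{trace} is the join of all cells in all its lists.

\begin{claim}\label{cl:tree}
For every $n\geq1$ and every partition $R$ there is an $n$-tree over $R$.
\end{claim}
\begin{proof}
For $n=1$, put $R$ at the root and take any list for it. Assume the claim for $n$, and let
\[
\mcal G=\{b\in\B:\text{over every partition there is an $n$-tree with trace below }b\}.
\]
This set is upward closed and contains $1$. Let $D$ be $d$ times the number of chains in $M^{<n}$. We check that $\mcal G$ is $D$-local.

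Let $b\in\mcal G$ be $R$-measurable. Let $F$ be the finite set of joins of at most $D$ cells of $R$ below $b$, and suppose $F\cap\mcal G=\emptyset$. For each $b'\in F$ choose a partition $R_{b'}$ over which no $n$-tree has trace below $b'$. Take a common refinement of $R$ and all the $R_{b'}$, and an $n$-tree over it with trace below $b$. Its lists contain at most $D$ cells in total, and each of them lies in a cell of $R$ below $b$. So its trace lies below some $b'\in F$. The tree is also over $R_{b'}$, a contradiction.

Since $\B$ has no ultrafilter, Lemma \ref{lem:local} gives pairwise disjoint $c_0,\dots,c_{M-1}\in\mcal G$. Given $R$, let $R'$ be a refinement of $R$ for which all the $c_i$ are measurable. For each $i<M$ choose an $n$-tree over $R'$ with trace below $c_i$. Place it on the strings of $M^{<n+1}$ that begin with $i$, and put $b_{\langle i\rangle}=c_i$. At the root put a refinement of $R'$ for which all the $b_\sigma$ are measurable. Finally, choose any lists for the chains that contain the root.

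Conditions (a) and (b) hold at the first level by the choice of the $c_i$ and of the $n$-trees, and they are inherited at higher levels. Condition (c) holds for $|\sigma|=1$ by the choice of $R'$, and for $\tau$ the root by the choice of its partition. In the other cases it is inherited. So we have an $(n+1)$-tree over $R$.
\end{proof}

Fix an $N$-tree. We choose a branch $\sigma_0\prec\dots\prec\sigma_{N-1}$, starting at the root. Suppose $\sigma_0,\dots,\sigma_i$ have been chosen and $i+1<N$. The lists of the chains contained in $\{\sigma_0,\dots,\sigma_i\}$ have at most $d2^N<M$ cells in total. By (c), each of these cells is either below or disjoint from each $b_{\sigma_ij}$. By (a), it meets at most one of them. So there is a child $\sigma_{i+1}$ of $\sigma_i$ such that $b_{\sigma_{i+1}}$ is disjoint from all these cells.

Let $R$ be the set of atoms of the subalgebra generated by $b_{\sigma_1},\dots,b_{\sigma_{N-1}}$. By (c), every $P_{\sigma_i}$ refines $R$. For $I\subseteq N$ with $1\leq|I|\leq s$, let $A(I)$ be the set of cells of $R$ that lie above a cell in $\Lambda(\{\sigma_i:i\in I\})$. Then $|A(I)|\leq d$.

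Suppose $I<J$, and put $k=\max I+1$. The element $b_{\sigma_k}$ is $R$-measurable. By the choice of $\sigma_k$, it is disjoint from every member of $A(I)$. By (b), it lies above every member of $A(J)$. Hence $A(I)\cap A(J)=\emptyset$.

Lemma \ref{lem:owner} now gives $B=\{i_0<\dots<i_{s-1}\}$ and $o:R\to B$. For $j<s$ put
\[
P_j=P_{\sigma_{i_j}},\qquad Z_j=\bigvee\{z\in R:o(z)=i_j\}.
\]
The $Z_j$ are pairwise disjoint, have join $1$, and are $R$-measurable. This gives (1). For nonempty $I\subseteq s$, every cell in $\Lambda(\{\sigma_{i_j}:j\in I\})$ lies below some $z\in A(\{i_j:j\in I\})$, and $o(z)=i_j$ for some $j\in I$. This gives (2).
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Definability of the ultrafilter}\label{sec:def}

Liu also asked how complex a set that maintains the cross constraint must be. It cannot be $\Sigma^1_1$, and it can be $\Pi^1_1$ if $\mathbf V=\mathbf L$ \cite[Section 3]{Liu}. Our proof is explicit enough to decide when it can be projective, that is, definable in second order arithmetic with real parameters.

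\begin{proposition}\label{prop:proj}
Let $r\geq2$. Some projective $Q\subseteq3^\omega\times(2^\omega)^r$ maintains the cross constraint if and only if there is a projective nonprincipal ultrafilter on $\omega$.
\end{proposition}
\begin{proof}
Sch\"urz's construction turns a projective ultrafilter into a projective $Q$. Conversely, let $Q$ be projective and follow Section \ref{sec:main} with $\B=\mcal P(\omega)/\mathrm{Fin}$, $G=K_3$ and $H=H_r$. Partitions, step functions, lists and $n$-trees are coded by reals.

The relation $A_\rho(x)=A_{\rho'}(y)$ is projective in $\rho,x,\rho',y$, and every $A$ with $w_A(x)>0$ has the form $A_\rho(x)$. So the function $\|w(x)-w(y)\|_\infty$ is projective. The integral in \eqref{eq:carry} is a limit of Riemann sums, so $\eps$-carrying is a projective relation. Hence each set $\mcal G$ in Claim \ref{cl:tree} is projective.

The absence of an ultrafilter was used only to exclude the second alternative of Lemma \ref{lem:local} for these sets. Thus the first alternative fails for one of them. The proof of that lemma then defines an ultrafilter from $\mcal G$ and the parameters $R_0,c$ by quantifying over partitions. This ultrafilter is projective.
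\end{proof}

The definition adds quantifiers, so it leaves the exact level open.

\begin{question}
Let $n\geq2$. If a $\mathbf\Sigma^1_n$ set maintains the cross constraint, is there a $\mathbf\Sigma^1_n$ nonprincipal ultrafilter on $\omega$?
\end{question}

\section{Colorings with infinitely many colors}\label{sec:inf}

Feferman \cite{Fef} showed that $\ZF$ does not prove the existence of a nonprincipal ultrafilter on $\omega$. By the next proposition, ``finite'' therefore cannot be replaced by ``countable'' in Theorem \ref{th:main}(3).

\begin{proposition}[$\ZF$]
Let $\B$ be the algebra of regular open subsets of $2^\omega$. Then $K_3[\B]$ has a proper coloring with countably many colors. If $\B$ has an ultrafilter, then there is a nonprincipal ultrafilter on $\omega$.
\end{proposition}
\begin{proof}
Color $x$ by $(\sigma,j)$, where $\sigma$ is the first binary string such that $x$ is constant on the cylinder $[\sigma]$, and $j$ is its value there. Two vertices of the same color agree on $[\sigma]$, so they are not adjacent.

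An ultrafilter $\mcal U$ on $\B$ determines an $X\in2^\omega$ with $[X\uhr n]\in\mcal U$ for all $n$. The elements $d_n=[X\uhr n]\setminus[X\uhr(n+1)]$ are pairwise disjoint, have join $1$, and are not in $\mcal U$. The map $S\mapsto\bigvee_{n\in S}d_n$ is a homomorphism from $\mcal P(\omega)$ to $\B$, and the preimage of $\mcal U$ is a nonprincipal ultrafilter.
\end{proof}

This example does not settle the countable versions of our two applications.

\begin{question}
Over $\ZF$, does a proper coloring of the almost disjointness graph on $3^\omega$ with countably many colors yield a nonprincipal ultrafilter on $\omega$? Does $\BPI$ follow if every graph whose finite subgraphs are $3$-colorable is countably colorable?
\end{question}

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin, \emph{On the failure of concentration for the $\ell^\infty$-ball}, Israel J. Math. 211 (2016).

\bibitem{BBKO} L. Barto, J. Bul\'in, A. Krokhin and J. Opr\v sal, \emph{Algebraic approach to promise constraint satisfaction}, J. ACM 68 (2021).

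\bibitem{Bodor} B. Bodor, \emph{Equivalences of promise compactness principles}, preprint, 2026.

\bibitem{BG} J. Brakensiek and V. Guruswami, \emph{Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy}, SIAM J. Comput. 50 (2021).

\bibitem{dBE} N. G. de Bruijn and P. Erd\H os, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Indag. Math. 13 (1951).

\bibitem{CGP} J. Cervelle, W. Gaudelier and L. Levy Patey, \emph{Cross-constraint basis theorems and products of partitions}, arXiv:2407.02206.

\bibitem{Cowen} R. Cowen, \emph{Two hypergraph theorems equivalent to BPI}, Notre Dame J. Formal Logic 31 (1990).

\bibitem{ER} P. Erd\H os and R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. 25 (1950).

\bibitem{Fef} S. Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. 56 (1965).

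\bibitem{Fri} E. Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica 18 (1998).

\bibitem{GL} D. Greenwell and L. Lov\'asz, \emph{Applications of product colouring}, Acta Math. Acad. Sci. Hungar. 25 (1974).

\bibitem{Jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{KR} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. 22 (2020).

\bibitem{KTV} T. K\'atay, L. M. T\'oth and Z. Vidny\'anszky, \emph{The CSP dichotomy, the axiom of choice, and cyclic polymorphisms}, preprint, 2023.

\bibitem{KOWZ} A. Krokhin, J. Opr\v sal, M. Wrochna and S. \v Zivn\'y, \emph{Topology and adjunction in promise constraint satisfaction}, SIAM J. Comput. 52 (2023).

\bibitem{Lau} H. L\"auchli, \emph{Coloring infinite graphs and the Boolean prime ideal theorem}, Israel J. Math. 9 (1971).

\bibitem{Levy} A. L\'evy, \emph{Remarks on a paper by J. Mycielski}, Acta Math. Acad. Sci. Hungar. 14 (1963).

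\bibitem{Liu} L. Liu, \emph{Coding power of product of partitions}, arXiv:2006.03228.

\bibitem{Lov} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978).

\bibitem{Mat} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{OAI} OpenAI, \emph{Hardness of finding large independent sets in three-colorable graphs}, preprint, 2026.

\end{thebibliography}

\end{document}
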